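\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rb}{\overline{\mathbb{R}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\BetaLaw}{\mathrm{Beta}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Limit laws of critical RDE's]{Beta Laws and Stable Laws: Classification of the Limits of Gurel-Gurevich's Recursive Distributional Equations at Criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}

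\begin{abstract}
Gurel-Gurevich asked for the long-time behavior of a class of recursive distributional equations (RDE's) containing the log-resistance of the random series-parallel graph. At the critical point two limit laws were known, $\BetaLaw(2,1)$ and $\BetaLaw(2,2)$, both for monotone equations with rapidly decaying forcing. This paper finds all the limit laws, and their domains of attraction, for bounded monotone forcing. The limits are exactly the laws $\BetaLaw(s,t)$ with $1\le s,t\le 2$. Convergence is equivalent to the attraction of an associated random walk to a strictly stable law. Its index $\gamma$ and positivity parameter $\rho$ give $s=1+\gamma\rho$, $t=1+\gamma(1-\rho)$ and the growth exponent $1/(1+\gamma)$. The endpoint $\gamma=0$ gives the uniform limit conjectured by Chen, Duquesne, and Shi. In the symmetric setting of the original problem, monotonicity is then removed. The order of growth is found for every nonincreasing forcing, and the classification persists whenever the walk has infinite variance. It can fail when the variance is finite.
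\end{abstract}

\maketitle

\section{Introduction}

\subsection{Gurel-Gurevich's Problem}
The series-parallel graph of Hambly and Jordan \cite{HJ} is grown from one edge by repeatedly doubling every edge, in series with probability $p$ and in parallel otherwise. The logarithm of its resistance solves the recursive distributional equation (RDE)
\begin{equation}\label{E:RDE}
X^{(n+1)}\overset{d}{=}\Phi(X^{(n)}_1,X^{(n)}_2).
\end{equation}
Here $X^{(n)}_1,X^{(n)}_2$ are independent copies of $X^{(n)}$, and, independently of them,
\begin{equation}\label{E:Phi}
\Phi(x,y)=\begin{cases}\Phi_+(x,y)=\max\{x,y\}+f_+(|x-y|)&\text{with probability }p,\\ \Phi_-(x,y)=\min\{x,y\}-f_-(|x-y|)&\text{with probability }1-p,\end{cases}
\end{equation}
with $f_\pm(u)=\log(1+e^{-u})$. Gurel-Gurevich asked how $X^{(n)}$ behaves when $f_+=f_-=f$ is a general nonincreasing function. The problem is recorded in \cite{Morfe}.

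At the critical point $p=1/2$, Morfe \cite{Morfe} and Chen, Duquesne, and Shi \cite{CDS} independently obtained a $\BetaLaw(2,2)$ limit on the scale $n^{1/3}$. Morfe also obtained a $\BetaLaw(2,1)$ limit on the scale $n^{1/2}$ when $\int f_+\ne\int f_-$, extending a theorem of Auffinger and Cable \cite{AC}. These results assume that $f_\pm$ decay quickly and that $\Phi$ is nondecreasing in each variable. They leave open which laws can occur as limits, for which forcings there is a limit at all, and why Beta laws appear.

This paper answers these questions. To each forcing it associates an ordinary random walk. The two known theorems correspond to the central limit theorem and the law of large numbers for that walk. The remaining limit laws correspond to the other strictly stable laws and to slowly varying tails.

\subsection{General Setting}
Throughout, $p=1/2$ and $X^{(0)}$ is an arbitrary real-valued random variable. The \emph{forcing} is a pair of nonincreasing functions $f_\pm:[0,\infty)\to[0,M]$, where $M$ is a constant. The pair may be random, independently of the choice between $\Phi_+$ and $\Phi_-$. Expectation over the forcing is denoted by $\bE$, and $\bar f_\pm=\bE f_\pm$. It is always assumed that $\bar f=\bar f_++\bar f_-$ does not vanish identically on $(0,\infty)$. No decay is assumed.

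The forcing is called \emph{monotone} if $u\mapsto u+f_\pm(u)$ is almost surely nondecreasing, as in \cite{Morfe,CDS}. In that case $\Phi_\pm$ are continuous and nondecreasing in each variable.

\subsection{The Associated Random Walk}
Let $\nu$ be the finite measure on $\Rb\setminus\{0\}$, where $\Rb=[-\infty,+\infty]$, whose tails are
\[
\nu((u,+\infty])=\bar f_+(u),\qquad \nu([-\infty,-u))=\bar f_-(u)\qquad\text{for almost every }u>0.
\]
If $\nu$ does not charge $\pm\infty$, let $S_n$ be the random walk with step law $\nu/\nu(\R)$.

\begin{definition}
For $0<\gamma\le2$, the forcing has \emph{type} $(\gamma,\rho)$ if $\nu(\{\pm\infty\})=0$ and, for some $d_n>0$, $S_n/d_n$ converges in law to a strictly $\gamma$-stable variable $S\not\equiv0$ with $\PP\{S>0\}=\rho$. Nonzero constants count as strictly $1$-stable. The forcing has type $(0,\rho)$ if $\bar f$ is slowly varying at infinity and $\bar f_+/\bar f\to\rho$.
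\end{definition}

The notation $\alpha=\gamma\rho$, $\beta=\gamma(1-\rho)$ is used throughout. As the type varies, $(\alpha,\beta)$ ranges over the whole square $[0,1]^2$; see \cite{Zol}.

The definition has an analytic form. Let $\kappa=\int_0^\infty\bE[f_+^2+f_-^2]\,du$ if $\int_0^\infty u\bar f(u)\,du<\infty$, and let $\kappa=0$ otherwise. Define
\begin{equation}\label{E:A}
\cA\phi(x)=\kappa\phi''(x)+\int_{\Rb}(\phi(x-y)-\phi(x))\,\nu(dy),\qquad \cA_r\phi(x)=\cA[\phi(\cdot/r)](rx).
\end{equation}
For $\gamma>0$, let $\cA^{\gamma,\rho}$ be the stable generator with Fourier multiplier $-(i\xi)^\alpha(-i\xi)^\beta$. Let $\cA^{0,\rho}\phi=\rho\phi(-\infty)+(1-\rho)\phi(+\infty)-\phi$. By classical results (Lemma \ref{L:types}), the forcing has type $(\gamma,\rho)$ exactly when
\begin{equation}\label{E:attraction}
L(r)^{-1}\cA_r\to\cA^{\gamma,\rho}\quad\text{as }r\to\infty
\end{equation}
for some positive function $L$, which is then regularly varying of index $-\gamma$.

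For an arbitrary forcing, the size of $\cA_r$ is measured by
\[
h(r)=\frac1r\Big|\int_0^r(\bar f_+-\bar f_-)\,du\Big|+\frac{2}{r^2}\Big(\kappa+\int_0^ru\bar f(u)\,du\Big).
\]
This function is continuous, positive, and bounded on $[1,\infty)$. So for large $n$ the equation
\begin{equation}\label{E:bn}
b_n=n\,h(b_n)
\end{equation}
has a largest solution $b_n$, and $b_n\to\infty$.

\subsection{Limit Laws at the Critical Point}

\subsubsection{Main Results}
Define a random variable with values in $[\rho-1,\rho]$ and a constant by
\[
W_{\gamma,\rho}=\BetaLaw(1+\alpha,1+\beta)-(1-\rho),\qquad K=\frac{\Gamma(2+\gamma)^2}{\Gamma(1+\alpha)\Gamma(1+\beta)}.
\]

\begin{theorem}\label{T:main}
Assume that the forcing is monotone.
\begin{itemize}
\item[(i)] Suppose that it has type $(\gamma,\rho)$. Let $L$ be as in \eqref{E:attraction}, and let $c_n\to\infty$ satisfy $c_n\sim KnL(c_n)$, so that $c_n=n^{1/(1+\gamma)+o(1)}$. Then
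\[
X^{(n)}/c_n\overset{d}{\to}W_{\gamma,\rho}.
\]
\item[(ii)] Conversely, suppose that $(X^{(n)}-a_n)/c_n$ has a nondegenerate limit in law for some $a_n\in\R$ and $c_n>0$. Then the limit is an increasing affine image of $\BetaLaw(s,t)$ for some $(s,t)\in[1,2]^2$. Moreover, the forcing has a type provided that $a_n\equiv0$, or $\bar f_+=\bar f_-$, or $(s,t)\neq(1,1)$.
\item[(iii)] Every $(s,t)\in[1,2]^2$ occurs for some deterministic monotone forcing.
\end{itemize}
\end{theorem}

In particular, $X^{(n)}/c_n$ has a nondegenerate limit for some $c_n$ if and only if the forcing has a type. The laws found in \cite{AC,Morfe,CDS} are the corners $(2,1)$, $(1,2)$, and $(2,2)$ of the square. The fourth corner, the uniform law, was conjectured in \cite{CDS}. The center is the semicircle law.

The next theorem also covers forcings that have no type. Generators are defined in Section \ref{S:generators}, and viscosity solutions in Appendix \ref{A:viscosity}.

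\begin{theorem}\label{T:general}
Assume that the forcing is monotone.
\begin{itemize}
\item[(i)] The sequence $X^{(n)}/b_n$ is tight, and all its limit points are nondegenerate.
\item[(ii)] Suppose that $r_j\to\infty$, $\tau_j>0$, and $(\tau_j/r_j)\cA_{r_j}$ converges to a generator $\cB\ne0$. For each $j$, let $\{X^{(j,n)}\}_n$ solve \eqref{E:RDE}, and set
\begin{equation}\label{E:rescaled}
F^j(x,t)=\PP\{X^{(j,[t\tau_j])}\le r_jx\}.
\end{equation}
If $F^j(\cdot,0)$ converges weakly to a distribution function $F_{\mathrm{in}}$, then $F^j(\cdot,t)\to F(\cdot,t)$ weakly for each $t$, where $F$ is the viscosity solution of
\begin{equation}\label{E:PDE}
\partial_tF=\partial_xF\,\cB F,\qquad F(\cdot,0)=F_{\mathrm{in}}.
\end{equation}
\end{itemize}
\end{theorem}

The sequence $(n/b_n)\cA_{b_n}$ is always precompact, with nonzero limit points. Hence (ii) identifies every limit point in (i).

The last theorem treats the problem as it was posed, without monotonicity or continuity.

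\begin{theorem}\label{T:nonmonotone}
Let $f_+=f_-=f$, where $f:[0,\infty)\to[0,\infty)$ is any deterministic nonincreasing function that is not identically zero on $(0,\infty)$. Set $V(r)=\int_0^ruf(u)\,du$, so that $b_n^3\asymp nV(b_n)$.
\begin{itemize}
\item[(i)] The sequence $X^{(n)}/b_n$ is tight, and all its limit points are nondegenerate. In particular, the order of growth is $n^{1/3}$ if and only if $V(\infty)<\infty$.
\item[(ii)] Suppose that $V(\infty)=\infty$. Then $(X^{(n)}-a_n)/c_n$ has a nondegenerate limit for some $a_n$ and $c_n$ if and only if $V$ is regularly varying. If its index is $2-\gamma$, then the conclusion of Theorem \ref{T:main}(i) holds with $\rho=1/2$.
\end{itemize}
\end{theorem}

The hypothesis $V(\infty)=\infty$ cannot be dropped. For $f(u)=(1-2u)_+$, the limit depends on the initial law and need not be a Beta law (Section \ref{S:counter}). The limit laws of non-monotone equations with $V(\infty)<\infty$ are not classified here. Unbounded random forcings, which \cite{Morfe,CDS} allow under moment conditions, are not treated either.

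\subsubsection{Idea of the Proof}
On a slowly changing cumulative distribution function (CDF) $F$, one step of the RDE adds approximately $\partial_xF\,\cA F$. This leads to \eqref{E:PDE}. A solution of \eqref{E:PDE} keeps its shape when $\cB F$ is affine on the support of the density $w=\partial_xF$, that is, when $\cB w$ is constant there. This is the equation for the mean exit time of a L\'evy process from an interval. For a stable process that exit time is a multiple of $x^\alpha(1-x)^\beta$, which explains the Beta laws. Theorem \ref{T:main}(i) follows by comparison with these self-similar solutions.

In the converse, nothing is known in advance about the limit $G$ or about the regularity of the forcing. The main observation is that ``$G$ keeps its shape under $\cB$'' can be expressed by inequalities that are linear in $\cB$. The limit points of $\cA_r/h(r)$ therefore lie in a closed convex cone that is invariant under dilation. A fixed point theorem produces a stable generator in this cone, and this forces $G$ to be a Beta law. A Wiener--Hopf argument then shows that the cone contains nothing else.

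For Theorem \ref{T:nonmonotone}, $f$ is replaced by a monotone minorant. One step with $f$ dominates one step with the minorant in the convex order. This gives a favorable sign to the most singular error terms in an $L^2$ estimate. The other terms are controlled by a bound on the frequency with which three independent copies are close together.

\subsection{Related Literature}
The closest works are \cite{Morfe} and \cite{CDS}. The strategy of combining monotonicity of the CDF evolution with a consistency estimate is taken from \cite{Morfe}. That paper builds on the work of Addario-Berry, Beckman, and Lin \cite{ABL1,ABL2} and on the method of Barles and Souganidis \cite{BS}. Explicit barriers were used in \cite{AC,CDS}. Beta limits for lattice models were found in \cite{hipster,ABL1,ABL2}, and higher dimensions are considered in \cite{ABCL}. For the series-parallel graph with $p\neq1/2$, see \cite{CDDS,DHLZ}.

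When $\cB$ is a fractional Laplacian, \eqref{E:PDE} is a model of dislocation dynamics. Biler, Karch, and Monneau \cite{BKM} found its self-similar solution from Getoor's exit time formula \cite{Getoor}, and proved that it attracts other solutions of the PDE. The symmetric profiles used here are theirs. The density then solves the nonlocal porous medium equation of Caffarelli and V\'azquez \cite{CV}. The exit time formula for asymmetric stable processes can be found in \cite{PS}. The $L^2$ estimate in Section \ref{S:nonmonotone} is modeled on the classical $H^{-1}$ contraction for the porous medium equation. The contributions of this paper are the link between the RDE and the random walk, the converse theorem, and the treatment of non-monotone forcing.

\subsection{Organization of the Paper}
Section \ref{S:prelim} collects facts about generators, and Section \ref{S:evolution} proves the basic estimates on the CDF. Examples are given in Section \ref{S:examples}. The convergence statements are proved in Section \ref{S:scaling}, the converse in Section \ref{S:converse}, and Theorem \ref{T:nonmonotone} in Section \ref{S:nonmonotone}. Appendix \ref{A:viscosity} proves uniqueness for \eqref{E:PDE}, which is needed only for Theorem \ref{T:general}(ii). Appendix \ref{A:profile} contains the computation behind the self-similar solutions.

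\section{Preliminaries}\label{S:prelim}

\subsection{Conventions and Symmetry}
A CDF is always that of a real-valued random variable. Weak convergence of CDF's is metrized by the L\'evy distance, which is complete. The letters $c,C$ denote positive constants that may change from line to line.

Replacing $X^{(n)}$ by $-X^{(n)}$ exchanges $f_+$ and $f_-$, reflects $\nu$, and replaces $\rho$ by $1-\rho$. Each upper bound on a CDF below therefore has a mirror image, which will be used without separate proof.

\subsection{Generators}\label{S:generators}
Let $\cD$ be the space of smooth functions on $\R$ whose derivative has compact support, and let $\cD^\uparrow$ consist of its nondecreasing elements. A subset of $\cD$ is called \emph{bounded} if it is bounded in $C^3$ and the derivatives of its elements are supported in a common compact set. Let $\chi(y)=\max\{-1,\min\{y,1\}\}$. A \emph{generator} is an operator
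\begin{equation}\label{E:LK}
\cB\phi(x)=-d\,\phi'(x)+\int_{\Rb}\frac{\phi(x-y)-\phi(x)+\chi(y)\phi'(x)}{\chi(y)^2}\,\Sigma(dy),
\end{equation}
where $d\in\R$, $\Sigma$ is a finite measure on $\Rb$, and the integrand equals $\phi''(x)/2$ at $y=0$. This is the L\'evy--Khintchine form, with jumps to $\pm\infty$ allowed.

Generators converge when $d$ converges and $\Sigma$ converges weakly on the compact space $\Rb$. Put $\|\cB\|=|d|+\Sigma(\Rb)$, and define the dilates $\cB_\lambda$ as in \eqref{E:A}. Then $\|\cA_r\|=h(r)$. The following facts are immediate or standard; see \cite[Chapter XVII]{Feller}.
\begin{itemize}
\item[(G1)] The function $\|\cdot\|$ is continuous, the set $\{\|\cB\|=1\}$ is compact, and $|\cB\phi|\le C\|\cB\|\|\phi\|_{C^2}$.
\item[(G2)] $\cB^j\to\cB$ if and only if $\cB^j\phi(0)\to\cB\phi(0)$ for all $\phi\in\cD$. In that case $\phi'\cB^j\phi\to\phi'\cB\phi$ uniformly on $\R$ and over bounded subsets of $\cD$. The map $(\lambda,\cB)\mapsto\cB_\lambda$ is continuous.
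\item[(G3)] On functions vanishing at infinity, $\cB$ is a Fourier multiplier $-\psi$. The \emph{symbol} $\psi$ is continuous, and $\psi(0)=\Sigma(\{\pm\infty\})$. It determines $\cB$ up to the division of this mass between the two points. The symbol of $\cB_\lambda$ is $\psi(\cdot/\lambda)$. If a sequence of symbols converges locally uniformly to a function vanishing at $0$, then the generators converge to a generator with that symbol.
\end{itemize}
The Fourier transform is $\hat w(\xi)=\int e^{-i\xi x}w(x)\,dx$.

\subsection{Homogeneous Generators}
Call $\cB\ne0$ \emph{homogeneous} if all its dilates are positive multiples of $\cB$. For example, $(\cA^{\gamma,\rho})_\lambda=\lambda^{-\gamma}\cA^{\gamma,\rho}$. For $0<\gamma<2$, the jump measure of $\cA^{\gamma,\rho}$, in the convention of \eqref{E:A}, has right and left tails
\begin{equation}\label{E:tails}
\frac{\Gamma(\gamma)\sin\pi\alpha}{\pi}\,u^{-\gamma}\qquad\text{and}\qquad\frac{\Gamma(\gamma)\sin\pi\beta}{\pi}\,u^{-\gamma}.
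\end{equation}

\begin{lemma}\label{L:types}
The homogeneous generators are the positive multiples of the $\cA^{\gamma,\rho}$. The forcing has type $(\gamma,\rho)$ if and only if \eqref{E:attraction} holds for some $L$, and then $L$ is regularly varying of index $-\gamma$. If $\bar f_+=\bar f_-$, this happens if and only if $\rho=1/2$ and $\int_0^ru\bar f(u)\,du$ is regularly varying of index $2-\gamma$.
\end{lemma}

\begin{proof}
If $\cB$ is homogeneous, then $\cB_\lambda=\lambda^{-\gamma}\cB$ for some $\gamma$, so $\psi(\lambda\xi)=\lambda^\gamma\psi(\xi)$. If $\psi(0)>0$, then $\gamma=0$ and $\psi$ is constant. Otherwise $\psi$ is the exponent of a strictly stable law. These exponents are the positive multiples of $(i\xi)^\alpha(-i\xi)^\beta$ \cite{Zol}.

Dilating \eqref{E:attraction} gives $L(\lambda r)/L(r)\to\lambda^{-\gamma}$. If $\int u\bar f<\infty$, then the forcing has a type and \eqref{E:attraction} holds, with $(\gamma,\rho)=(1,1)$, $(1,0)$, or $(2,1/2)$ according as the mean of $\nu$ is positive, negative, or zero. Otherwise $\kappa=0$. For $\gamma>0$, the classical criterion for convergence of $S_n/d_n$ is then the convergence of $n\cA_{d_n}$ \cite[Section XVII.2]{Feller}. This is equivalent to \eqref{E:attraction}, since $d_n\to\infty$ and $d_{n+1}/d_n\to1$. The case $\gamma=0$ and the last assertion follow from Karamata's theorems \cite[Sections VIII.9 and XVII.5]{Feller}.
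\end{proof}

The next lemma is an instance of the Krein--Rutman principle.

\begin{lemma}\label{L:KR}
Let $\cK\neq\{0\}$ be a closed convex cone of generators that is invariant under all dilations. Then $\cK$ contains a homogeneous generator.
\end{lemma}

\begin{proof}
A nonzero generator with $\Sigma=0$ is a pure drift, which is homogeneous. Suppose that $\cK$ contains none. By (G1), $\Sigma(\Rb)\ge c\|\cB\|$ on $\cK$. Hence $\cK_1=\{\cB\in\cK:\Sigma(\Rb)=1\}$ is nonempty, convex, and compact. Dilation by $\lambda$, followed by normalization, maps $\cK_1$ continuously into itself. By the Schauder--Tychonoff theorem, its fixed points form a nonempty compact set. For $\lambda=2^{2^{-k}}$ these sets decrease with $k$. A point of their intersection is fixed for a dense set of $\lambda$, and so for all $\lambda$.
\end{proof}

\section{Evolution of the CDF}\label{S:evolution}

In Sections \ref{S:evolution}--\ref{S:converse}, the forcing is monotone. Let $T$ be the map that sends the CDF of $X^{(n)}$ to that of $X^{(n+1)}$. It commutes with translations. For any bounded, nondecreasing, right-continuous $\phi$, define the fluxes
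\begin{align*}
J_+[\phi](x)&=\bE\iint_{\R^2}\mathbf 1\{\max\{y,z\}\le x<\Phi_+(y,z)\}\,d\phi(y)\,d\phi(z),\\
J_-[\phi](x)&=\bE\iint_{\R^2}\mathbf 1\{\Phi_-(y,z)\le x<\min\{y,z\}\}\,d\phi(y)\,d\phi(z).
\end{align*}
Set $\sL\phi=\frac12(J_-[\phi]-J_+[\phi])$. Adding a constant to $\phi$ does not change $\sL\phi$. For a CDF $F$, as in \cite{Morfe},
\begin{equation}\label{E:T}
TF=\tfrac12\big(F^2-J_+[F]\big)+\tfrac12\big(1-(1-F)^2+J_-[F]\big)=F+\sL F.
\end{equation}

\subsection{Monotonicity and Contraction}
The following form of monotonicity allows barriers that exceed one.

\begin{prop}\label{P:comparison}
Let $F$ be a CDF, and let $\phi\ge F$ be bounded, nondecreasing, and right-continuous. Then $TF\le\phi+\sL\phi+\frac12(\phi-1)_+^2$.
\end{prop}

\begin{proof}
Extend $\Phi_+$ to $[-\infty,\infty)^2$ by $\Phi_+(-\infty,y)=\Phi_+(y,-\infty)=y$. It remains nondecreasing. Let $\mu$ be the measure on $[-\infty,\infty)$ with $\mu([-\infty,z])=\phi(z)$. Then
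\[
\phi(x)^2-J_+[\phi](x)=\bE\,(\mu\otimes\mu)\{\Phi_+\le x\}.
\]
Each section of $\{\Phi_+\le x\}$ is empty or of the form $[-\infty,z]$. Replacing one factor at a time therefore gives $F^2-J_+[F]\le\phi^2-J_+[\phi]$. The mirror argument, applied to $F\le\phi\wedge1$, gives
\[
(1-F)^2-J_-[F]\ge(1-\phi)_+^2-J_-[\phi\wedge1]\ge(1-\phi)^2-(\phi-1)_+^2-J_-[\phi].
\]
Insert both bounds in \eqref{E:T}.
\end{proof}

\begin{prop}\label{P:contraction}
For CDF's $F$ and $G$, $\sup(TF-TG)\le\sup(F-G)$. If $f_+=f_-$, then also $\|TF-TG\|_{L^2}\le\|F-G\|_{L^2}$.
\end{prop}

\begin{proof}
Let $\xi_\pm(x,y)=\sup\{z:\Phi_\pm(z,y)\le x\}\in\Rb$. Put $D=F-G$, with $D(\pm\infty)=0$, and $H=(F+G)/2$. Since $\Phi_\pm$ are symmetric,
\[
TF(x)-TG(x)=\bE\int\big[D(\xi_+(x,y))+D(\xi_-(x,y))\big]\,dH(y).
\]
If $y>x$ then $\xi_+=-\infty$, and if $y\le x$ then $\xi_-=+\infty$. So at most one term in the bracket is nonzero. This proves the first claim. By Jensen's inequality it also gives
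\[
(TF-TG)^2(x)\le\bE\int\big[D^2(\xi_+(x,y))+D^2(\xi_-(x,y))\big]\,dH(y).
\]
For fixed $y$ and $a<b$, the set $\{x:a\le\xi_\pm(x,y)<b\}$ is the interval $[\Phi_\pm(a,y),\Phi_\pm(b,y))$. If $f_+=f_-$, then $\Phi_+(z,y)+\Phi_-(z,y)=z+y$, so the lengths of these two intervals add up to $b-a$. The integral of the last bracket over $x$ is therefore $\|D\|_{L^2}^2$.
\end{proof}

Because $T$ commutes with translations, it follows that $T$ does not increase the L\'evy distance. Nor does it increase the concentration $\sup_x(F(x+r)-F(x))$, for any $r>0$.

\subsection{Consistency}

\begin{prop}\label{P:consistency}
As $r\to\infty$,
\[
r\,\sL[\phi(\cdot/r)](rx)=\phi'(x)\,\cA_r\phi(x)+o(h(r)),
\]
uniformly in $x\in\R$ and in $\phi$ in a bounded subset of $\cD^\uparrow$.
\end{prop}

\begin{proof}
Let $w=\phi'$ be supported in $[-R,R]$, with $R\geq 1$. Set $P_v(x)=w(x)w(x-v)$, which vanishes for $|v|>2R$. Parametrize a pair of points by their distance $u$ and by the distance $s$ from $rx$ to the nearer one. This gives
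\[
\tfrac12J_\pm[\phi(\cdot/r)](rx)=r^{-2}\,\bE\int_0^\infty\!\!\int_0^{f_\pm(u)}P_{\pm u/r}(x\mp s/r)\,ds\,du.
\]
Since $f_\pm\le M$ and $\int_0^{2Rr}\bar f\le2R\int_0^r\bar f$, Taylor expansion in $s$ yields
\begin{align*}
r\,\sL[\phi(\cdot/r)](rx)&=\frac{w(x)}r\int_0^\infty\big[\bar f_-(u)w(x+u/r)-\bar f_+(u)w(x-u/r)\big]\,du\\
&\quad+\frac1{2r^2}\int_0^\infty\bE\big[f_+^2(u)P'_{u/r}(x)+f_-^2(u)P'_{-u/r}(x)\big]\,du+O\Big(r^{-3}\int_0^r\bar f\Big).
\end{align*}
By Fubini's theorem, the first term is $\phi'(\cA_r\phi-\kappa r^{-2}\phi'')$.

If $\int u\bar f<\infty$, then the second line is $r^{-2}(\kappa\phi'\phi''+o(1))$ by dominated convergence, and $h(r)\ge cr^{-2}$. Otherwise $\kappa=0$, and the second line is
\[
O\Big(r^{-2}\int_0^r\bar f\Big)=o\Big(r^{-2}\int_0^ru\bar f(u)\,du\Big)=o(h(r)).\qedhere
\]
\end{proof}

\subsection{Barriers}\label{S:barriers}
In this subsection, $r_j$, $\tau_j$, $\cB$, and $F^j$ are as in Theorem \ref{T:general}(ii), and $F^j(\cdot,0)$ converges weakly to a CDF $G$. Note that $\tau_jh(r_j)/r_j\to\|\cB\|>0$, so $\tau_j\to\infty$.

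\begin{prop}\label{P:barrier}
Let $\phi$ be smooth on $\R\times[0,t_0]$, with $\partial_x\phi$ nonnegative and compactly supported. Suppose that $G\le\phi(\cdot,0)$ and that, for some $\eps>0$,
\[
\partial_t\phi\ge\partial_x\phi\,\cB\phi\quad\text{wherever }\phi\le1+\eps.
\]
Then $F^j\le\phi+o(1)$ as $j\to\infty$, uniformly on $\R\times[0,t_0]$.
\end{prop}

\begin{proof}
Fix $\eta>0$. Let $F_n$ be the CDF of $X^{(j,n)}$, and set
\[
\phi_n(y)=\phi(y/r_j,n/\tau_j)+\eta(1+n/\tau_j).
\]
Since $\phi(\cdot,0)$ is uniformly continuous, $F_0\le\phi_0$ for large $j$.

Suppose that $F_n\le\phi_n$ and $n+1\le t_0\tau_j$. If $\phi_{n+1}(y)\ge1$, then $F_{n+1}(y)\le\phi_{n+1}(y)$ trivially. Otherwise $\phi_n(y)\le1+C/\tau_j$, so the differential inequality holds at $(y/r_j,n/\tau_j)$. Propositions \ref{P:comparison} and \ref{P:consistency} and (G2) then give
\[
F_{n+1}(y)\le\phi_n(y)+\tau_j^{-1}\big(\partial_x\phi\,\cB\phi+o(1)\big)\le\phi_n(y)+\tau_j^{-1}\big(\partial_t\phi+o(1)\big).
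\]
The errors are uniform in $n$ and $y$. For large $j$ the right side is at most $\phi_{n+1}(y)$. By induction, $F_n\le\phi_n$ for all $n\le t_0\tau_j$. Finally, let $\eta\downarrow0$.
\end{proof}

\begin{corollary}\label{C:short}
\begin{itemize}
\item[(a)] For each $t$, the sequence $F^j(\cdot,t)$ is tight.
\item[(b)] For $\phi\in\cD^\uparrow$ and small $t\geq 0$, the function $\phi^t(x)=\phi(x+t\cB\phi(x))$ is nondecreasing. There is a constant $C_\phi$ such that, if $G\le\phi+m$ for a constant $m$, then $F^j(\cdot,t)\le\phi^t+m+C_\phi t^2+o(1)$ for small $t$.
\end{itemize}
\end{corollary}

\begin{proof}
For (a), take $\theta\in\cD^\uparrow$ equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. By (G1), the function $\theta(x/R)+G(-R)+Ct/R$ is a barrier for every $R\ge1$. This controls the left tail, and the right tail is symmetric.

For (b), note that $\cB\phi$ is smooth with bounded derivatives. The function $\partial_t\phi^t-\partial_x\phi^t\,\cB\phi^t$ vanishes at $t=0$ and is $O(t)$ uniformly in $x$. So $\phi^t+m+C_\phi t^2$ is a barrier for small $t$.
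\end{proof}

\section{Examples}\label{S:examples}

This section evaluates the normalization in Theorem \ref{T:main}(i).

\subsection{Rapid Decay}
Suppose that $\int\bar f<\infty$ and $m=\int(\bar f_+-\bar f_-)>0$. The walk obeys the law of large numbers, so the type is $(1,1)$, with $L(r)=m/r$ and $K=4$. Hence $X^{(n)}/(2\sqrt{mn})$ converges to $\BetaLaw(2,1)$. For the distance on the series-parallel graph, $m=\pi^2/12$, as in \cite{AC}.

If $m=0$ and $\int u\bar f<\infty$, then the central limit theorem applies. The type is $(2,1/2)$, with $L(r)=a/r^2$ for $a=\kappa+\int u\bar f$, and $c_n=(36an)^{1/3}$. For the resistance, $\kappa=\frac12\zeta(3)$ and $\int u\bar f=\frac32\zeta(3)$. This recovers the constant of \cite{Morfe,CDS}.

If $f_+=f_-\sim cu^{-2}$, then the limit is still $\BetaLaw(2,2)$, but $c_n=(24c\,n\log n)^{1/3}$.

\subsection{Power Laws}
Let $\bar f_\pm(u)\sim c_\pm u^{-\gamma}$, with $0<\gamma<2$ and $\gamma\ne1$. If $\gamma>1$, assume also that $\int(\bar f_+-\bar f_-)=0$. By \eqref{E:tails},
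\[
c_-\sin\pi\alpha=c_+\sin\pi\beta,\qquad L(r)=\frac{\pi(c_++c_-)}{\Gamma(\gamma)(\sin\pi\alpha+\sin\pi\beta)}\,r^{-\gamma}.
\]
So $X^{(n)}$ has order $n^{1/(1+\gamma)}$.

If $\bar f_\pm(u)\sim c/u$ and $\int_0^r(\bar f_+-\bar f_-)\to m$, then the walk is attracted to a Cauchy law with drift. The limit on the scale $\sqrt n$ is $\BetaLaw(1+\rho,2-\rho)$, where $\rho=\frac12+\frac1\pi\arctan\frac m{\pi c}$. For $m=0$, $X^{(n)}/\sqrt{cn}$ converges to the semicircle law on $[-2,2]$.

\subsection{No Decay}
If $\bar f(\infty)>0$, then $\gamma=0$, $L\equiv\bar f(\infty)$, and $K=1$. So $X^{(n)}/n$ converges to the uniform law on $[-\bar f_-(\infty),\bar f_+(\infty)]$. This is the critical limit law conjectured in the introduction of \cite{CDS} for forcings that do not vanish at infinity. That paper allows a forcing $\mathbf G(x-y)$ that is not even. By exchangeability, it is equivalent to choosing $f(u)=\mathbf G(u)$ or $f(u)=\mathbf G(-u)$ with equal probability.

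\subsection{Proof of Theorem \ref{T:main}(iii)}
For $\gamma>0$, let $\nu$ be a probability measure with density at most one that is attracted, without centering, to the desired stable law. A dilate of the stable law will do, or a uniform law if the stable law is a constant. The tails of $\nu$ form a monotone forcing of type $(\gamma,\rho)$. For $\gamma=0$, take $f_\pm$ constant. Now apply part (i). \qed

\section{Scaling Limit}\label{S:scaling}

\subsection{Self-Similar Solutions}
Fix a type $(\gamma,\rho)$. Let $B=B_{\gamma,\rho}$ be the CDF of $W_{\gamma,\rho}$, and put $k=K/(1+\gamma)$. The next proposition is proved in Appendix \ref{A:profile}.

\begin{prop}\label{P:profile}
In the sense of distributions, $\cA^{\gamma,\rho}B\le-kx$ on $(-\infty,\rho)$ and $\cA^{\gamma,\rho}B\ge-kx$ on $(\rho-1,\infty)$.
\end{prop}

For $0<\eps<1/4$, let $B^\eps$ be the convolution of $B$ with an even bump function of sufficiently small support. Then $B^\eps\in\cD^\uparrow$ and $|B^\eps-B|\le\eps$. Its derivative is supported in $[-2,2]$ and is positive wherever $0<B^\eps<1$. By Proposition \ref{P:profile},
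\begin{equation}\label{E:Beps}
\cA^{\gamma,\rho}B^\eps(z)\le-kz\ \text{ if }B^\eps(z)\le1-\eps,\qquad \cA^{\gamma,\rho}B^\eps(z)\ge-kz\ \text{ if }B^\eps(z)\ge\eps.
\end{equation}

\begin{prop}\label{P:attraction}
Suppose that $r_j\to\infty$, $(\tau_j/r_j)\cA_{r_j}\to\cA^{\gamma,\rho}$, and $n_j/\tau_j\to t>0$. Then $X^{(n_j)}/r_j$ converges in law to $\lambda(t)W_{\gamma,\rho}$, where $\lambda(t)=(Kt)^{1/(1+\gamma)}$.
\end{prop}

\begin{proof}
Note that $\lambda'=k\lambda^{-\gamma}$. Define
\[
\phi(x,s)=B^\eps(z)+2\eps,\qquad z=\frac{x+2\lambda(\eps)}{\lambda(s+\eps)}.
\]
Then $\phi(\cdot,0)\ge\mathbf 1_{[0,\infty)}$, which is the limiting CDF of $X^{(0)}/r_j$. Wherever $\phi\le1+\eps$, \eqref{E:Beps} and homogeneity give
\[
\partial_s\phi=-kz\,\lambda(s+\eps)^{-\gamma}\,\partial_x\phi\ge\partial_x\phi\,\cA^{\gamma,\rho}\phi.
\]
By Proposition \ref{P:barrier}, $\limsup_j\PP\{X^{(n_j)}\le r_jx\}\le\phi(x,t)$. As $\eps\downarrow0$, the right side tends to $B(x/\lambda(t))$. The lower bound is symmetric.
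\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(i)]
Apply Proposition \ref{P:attraction} with $r_n=c_n$, $\tau_n=c_n/L(c_n)$, and $t=1/K$.
\end{proof}

\subsection{Proof of Theorem \ref{T:general}(ii)}\label{S:general}
Suppose first that $F^j(\cdot,0)=F_{\mathrm{in}}\in\cD$ for all $j$. By Proposition \ref{P:consistency}, the first step changes the CDF by at most $C/\tau_j$. By Proposition \ref{P:contraction}, so does every later step, and the Lipschitz constant in $x$ does not increase. Hence $F^j$ has locally uniform subsequential limits $F$, and these are Lipschitz.

The function $F_{\mathrm{in}}(x+Cs)$ is a barrier for $C\geq\|\cB F_{\mathrm{in}}\|_{\sup}$. Applying $[t\tau_j]$ further steps and Proposition \ref{P:contraction} gives $F(x,t+s)\le F(x+Cs,t)$. With the mirror bound, this shows that $|\partial_tF|\le C\partial_xF$.

Suppose that $\phi\in\cD^\uparrow$ and that $F(x,t)-\phi(x)-g(t)$ has a maximum at $(x_1,t_1)$, over a strip around $t=t_1$. Apply Corollary \ref{C:short}(b), starting at time $t_1-s$. This gives
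\[
\phi(x_1)+g(t_1)\le\phi^s(x_1)+g(t_1-s)+C_\phi s^2,
\]
and so $g'(t_1)\le\phi'(x_1)\cB\phi(x_1)$. Minima are symmetric. Thus $F$ is a viscosity solution. It is unique by Proposition \ref{P:unique}, so the whole sequence converges.

For general initial data, choose CDF's $F_{\mathrm{in}}^\delta\in\cD$ within L\'evy distance $\delta$ of $F_{\mathrm{in}}$, and let $F^\delta$ be the corresponding solutions. Since $T$ does not increase the L\'evy distance, $F^j(\cdot,t)$ is within $\delta+o(1)$ of $F^\delta(\cdot,t)$. Hence $\lim_jF^j(\cdot,t)$ and $\lim_{\delta\downarrow0}F^\delta(\cdot,t)$ both exist and are equal. \qed

\section{Classification of the Limit Laws}\label{S:converse}

\subsection{Generators that Preserve a Shape}
Let $G$ be any CDF. An \emph{upper test} for $G$ is a pair $(\phi,x_0)$ such that
\[
\phi\in\cD^\uparrow,\qquad\phi\ge G,\qquad\phi(x_0)=G(x_0),\qquad\phi'(x_0)>0.
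\]
A \emph{lower test} is defined in the same way, with $\phi\le G$ and $\phi(x_0)=G(x_0-)$.

\begin{definition}
Let $\cC(G)$ be the set of generators $\cB$ for which there is an affine function $\ell$ such that $\cB\phi(x_0)+\ell(x_0)\ge0$ for every upper test and $\cB\phi(x_0)+\ell(x_0)\le0$ for every lower test.
\end{definition}

This is a weak way of saying that the velocity $-\cB G$ is affine on the support of $G$. The inequalities are linear in $(\cB,\ell)$, so $\cC(G)$ is a convex cone.

\begin{lemma}\label{L:closed}
Every neighborhood of a point in the support of $G$ contains the contact point $x_0$ of an upper test, and that of a lower test. If $G$ is nondegenerate, then $\cC(G)$ is closed.
\end{lemma}

\begin{proof}
Let $z$ be in the support and $I=(z-\eps,z+\eps)$. Choose $\theta\in\cD^\uparrow$ equal to $0$ to the left of $I$ and to $2$ to the right of $I$, with $\theta'>0$ on $I$ and
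\[
\theta(z+\eps/2)<G(z+\eps/2)-G(z-\eps).
\]
The upper semicontinuous function $G-\theta$ attains its maximum at some $x_0\in I$. Then $(\theta+\max(G-\theta),x_0)$ is an upper test. Lower tests are symmetric.

If $G$ is nondegenerate, fix an upper and a lower test near each of two distinct points of the support. The four resulting inequalities bound both coefficients of $\ell$ by $C\|\cB\|$. Closedness now follows from (G2).
\end{proof}

\begin{lemma}\label{L:rigid}
In the setting of Section \ref{S:barriers}, let $Y$ have CDF $G$. Suppose that for every $t\in(0,1]$, some subsequential limit $G_t$ of $F^j(\cdot,t)$ is the CDF of a nondecreasing affine function of $Y$. Then $\cB\in\cC(G)$.
\end{lemma}

\begin{proof}
Write that affine function as $x+t\ell_t(x)$, taking $\ell_t$ constant if $G$ is degenerate. Let $(\phi,x_0)$ be an upper test. By Corollary \ref{C:short}(b), for small $t$,
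\[
\phi(x_0)=G(x_0)\le G_t(x_0+t\ell_t(x_0))\le\phi^t(x_0+t\ell_t(x_0))+C_\phi t^2.
\]
If $\ell_t(x_0)\le-\cB\phi(x_0)-\eps$, then monotonicity of $\phi^t$ bounds the right side by $\phi(x_0)-\eps t\phi'(x_0)+O(t^2)$. This is impossible for small $t$. Hence
\[
\liminf_{t\downarrow0}\ell_t(x_0)\ge-\cB\phi(x_0).
\]
Symmetrically, $\limsup_{t\downarrow0}\ell_t(x_0)\le-\cB\phi(x_0)$ for lower tests. As in Lemma \ref{L:closed}, the coefficients of $\ell_t$ remain bounded as $t\downarrow0$. Any limit point $\ell$ has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{T:general}(i)}
Take $r_n=b_n$ and $\tau_n=n$. By \eqref{E:bn}, $\|(n/b_n)\cA_{b_n}\|=1$. So every subsequence has a further subsequence along which these generators converge to some $\cB\ne0$. The initial CDF's converge to $G=\mathbf 1_{[0,\infty)}$, and tightness follows from Corollary \ref{C:short}(a).

Suppose that $X^{(n)}/b_n$ converges to a constant along such a subsequence. The concentration of the law does not increase with time. So for each $t\le1$, all limit points of $X^{([tn])}/b_n$ are also constants. By Lemma \ref{L:rigid}, $\cB\in\cC(G)$.

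Let $\phi\in\cD^\uparrow$ satisfy $|\phi|\le1$, $\phi(0)=0$, and $\phi'(0)>0$. Then $(1+\phi,0)$ is an upper test and $(\phi,0)$ is a lower test. Hence $\cB\phi(0)=-\ell(0)$. The same holds for $\phi/2$, so $\cB\phi(0)=0$. Such functions, together with the constants, span $\cD$. Thus $\cB=0$, a contradiction. \qed

\subsection{A Stable Generator Determines the Shape}

\begin{prop}\label{P:identify}
If $\cA^{\gamma,\rho}\in\cC(G)$, then $G(x)=B_{\gamma,\rho}((x-m)/\lambda)$ for some $m\in\R$ and $\lambda>0$.
\end{prop}

\begin{proof}
Let $\ell$ be the associated affine function.

\emph{Step 1: Sliding.} Fix $\lambda>0$ and $0<\eps<1/4$. Let $Q(q)=\inf\{x:G(x)\ge q\}$. Choose $q\in(\eps,2\eps)$ at which this monotone function has a finite derivative. Set
\[
\phi_s(x)=B^\eps((x-s)/\lambda)+q,
\]
and let $s$ be the largest number such that $\phi_s\ge G$. It exists because $0<q<1$. The function $\phi_s-G$ is lower semicontinuous, tends to $q$ at $\pm\infty$, and has infimum zero. So it vanishes at some $x_0$. Put $z_0=(x_0-s)/\lambda$. Then $B^\eps(z_0)=G(x_0)-q\le1-\eps$.

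If $B^\eps(z_0)>0$, then $\phi_s'(x_0)>0$. If $B^\eps(z_0)=0$, then $Q(q)\le x_0$. The choice of $q$ then gives $G(x_0+C\eta)\ge q+\eta$ for small $\eta>0$, so $\phi_s'(x_0)\ge1/C$. This contradicts $B^\eps(z_0)=0$, since $B^\eps\geq 0$. Thus $(\phi_s,x_0)$ is an upper test, and \eqref{E:Beps} yields
\begin{equation}\label{E:slide}
\ell(x_0)\ge k\lambda^{-\gamma}z_0=k\lambda^{-1-\gamma}(x_0-s).
\end{equation}

\emph{Step 2: The slope of $\ell$ is positive.} Take $\eps=1/10$ and let $\lambda\to\infty$. Since $x_0\ge Q(q)$ and $\phi_s'\le C/\lambda$,
\[
G(x_0)=\phi_s(x_0)\ge G(x_0+\sqrt\lambda)-C/\sqrt\lambda\to1.
\]
So $B^\eps(z_0)>3/4$ for large $\lambda$. The mirror construction gives $x_1$ and $z_1$ with
\[
G(x_1-)\to0,\qquad B^\eps(z_1)<1/4,\qquad\ell(x_1)\le k\lambda^{-\gamma}z_1.
\]
For large $\lambda$ it follows that $x_1\le x_0$ and $z_1<z_0$. By \eqref{E:slide}, $\ell(x_1)<\ell(x_0)$. So the slope is positive.

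\emph{Step 3: Conclusion.} Choose $\lambda$ and $m$ such that $\ell(x)=k\lambda^{-1-\gamma}(x-m)$. Now \eqref{E:slide} says that $s\ge m$. Hence $G\le\phi_m\le B((\cdot-m)/\lambda)+3\eps$. Let $\eps\downarrow0$. The reverse inequality is symmetric.
\end{proof}

\subsection{The Shape Determines the Generator}

\begin{prop}\label{P:WH}
Let $B=B_{\gamma,\rho}$, and suppose that $\cB\neq0$ and $\cB_\lambda\in\cC(B)$ for all $\lambda>0$. Then the symbol of $\cB$ is a positive multiple of $(i\xi)^\alpha(-i\xi)^\beta$.
\end{prop}

\begin{proof}
Let $\psi$ be the symbol of $\cB$. Set $w(x)=x^\alpha(1-x)^\beta\mathbf 1_{(0,1)}(x)$.

\emph{Step 1: An equation on every interval.} On $(\rho-1,\rho)$, the function $B$ is smooth and $B'>0$. At any point there, $B$ is a uniform limit of upper tests, and also of lower tests, that coincide with $B$ on a fixed neighborhood of the point. Hence $\cB_\lambda B$ is affine on this interval. After differentiating, translating, and rescaling, this says that
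\begin{equation}\label{E:interval}
\cB[w(\cdot/\lambda)]\ \text{ is constant on }(0,\lambda),\qquad\text{for every }\lambda>0.
\end{equation}

\emph{Step 2: Equations on half-lines.} Let $\mathcal E$ be the class of distributions that are the sum of a compactly supported distribution and a finite signed measure. It is closed under convolution, and its elements have continuous Fourier transforms. On functions vanishing at infinity, $\cB$ acts by convolution with an element of $\mathcal E$.

Let $\eta$ be a smooth probability density supported in $(1,2)$. The function
\[
\omega(x)=\int_{\lambda>x}(1-x/\lambda)^\beta\eta(\lambda)\,d\lambda
\]
is smooth, vanishes for $x\ge2$, and equals $1$ at $0$. Put $v(x)=x^\alpha\mathbf 1_{x>0}$ and $v_R=v\,\omega(\cdot/R)$. Then $v_R$ is a linear superposition of the functions $w(\cdot/\lambda)$ with $R<\lambda<2R$. By \eqref{E:interval}, $\cB v_R'''=0$ on $(0,R)$.

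As $R\to\infty$, $v_R'''\to v'''$ in the sense of distributions, and also in $L^1(1,\infty)$, since $|v_R'''|\le Cx^{\alpha-3}$ there. Therefore $\cB v'''$ is an element of $\mathcal E$ supported in $(-\infty,0]$. Its Fourier transform is
\[
-\Gamma(1+\alpha)\,\psi(\xi)(i\xi)^{2-\alpha}.
\]
By the support property, this extends to a function that is holomorphic in the upper half-plane, continuous up to the boundary, and of polynomial growth. Working at the other endpoint shows that $\psi(\xi)(-i\xi)^{2-\beta}$ has such an extension to the lower half-plane.

\emph{Step 3: Liouville's theorem.} The powers $(-i\xi)^{2-\beta}$ and $(i\xi)^{2-\alpha}$ are holomorphic in the upper and lower half-plane, respectively. So the product
\[
\psi(\xi)(i\xi)^{2-\alpha}(-i\xi)^{2-\beta}
\]
extends to both half-planes. By Morera's theorem it is entire, and by Liouville's theorem it is a polynomial. Hence, for $\xi\neq0$,
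\[
\psi(\xi)=(i\xi)^\alpha(-i\xi)^\beta\sum_{j=j_0}^{j_1}c_j(i\xi)^j,\qquad c_{j_0}\ne0,\quad c_{j_1}\ne0,
\]
for some integers $j_0\le j_1$.

\emph{Step 4: Only $j=0$ occurs.} If $j_0<0$, then
\[
\partial_x^{|j_0|}\cB w=\sum_jc_j\,\partial_x^{j-j_0}\cA^{\gamma,\rho}w.
\]
On $(0,1)$, the left side vanishes by \eqref{E:interval}. By Proposition \ref{P:profile}, $\cA^{\gamma,\rho}w$ is a nonzero constant there, so the right side does not vanish. Thus $j_0\ge0$.

Suppose that $j_1>0$. As $\lambda\downarrow0$, the symbols of $\lambda^{\gamma+j_1}\cB_\lambda$ converge locally uniformly to $c_{j_1}(i\xi)^{\alpha+j_1}(-i\xi)^\beta$. By (G3) and Lemmas \ref{L:types} and \ref{L:closed}, $\cC(B)$ then contains $\cA^{\gamma+j_1,\rho'}$ for some $\rho'$. By Proposition \ref{P:identify}, $B$ is an affine image of a Beta law whose parameters add up to $2+\gamma+j_1$. This is false, so $j_0=j_1=0$. Finally, $c_0>0$ because $\cB$ is homogeneous and Lemma \ref{L:types} applies.
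\end{proof}

\subsection{Proof of Theorem \ref{T:main}(ii)}
Let $G$ be the limiting CDF. By Theorem \ref{T:general}(i) and convergence of types, $c_n\asymp b_n\to\infty$. The variable $X^{(n+1)}$ can be realized within distance $M$ of a fair choice between $\max\{X_1^{(n)},X_2^{(n)}\}$ and $\min\{X_1^{(n)},X_2^{(n)}\}$. That choice has the law of $X^{(n)}$. Convergence of types therefore also gives $c_{n+1}/c_n\to1$.

Let $\Omega$ be the set of limit points of $\cA_r/h(r)$ as $r\to\infty$. It is nonempty by (G1). Take $\cB\in\Omega$, obtained along $r_j\to\infty$, and put $\tau_j=r_j/h(r_j)$. Choose $N_j\to\infty$ with $c_{N_j}/r_j\to1$, and set
\[
X^{(j,n)}=X^{(N_j+n)}-a_{N_j}.
\]
Then $F^j(\cdot,0)\to G$. For each $t$, the laws $F^j(\cdot,t)$ are tight by Corollary \ref{C:short}(a). They are also increasing affine images of laws that converge to $G$. Since $G$ is nondegenerate, these affine maps are bounded and converge along a subsequence. By Lemma \ref{L:rigid}, $\cB\in\cC(G)$.

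Every dilate of an element of $\Omega$ is a positive multiple of an element of $\Omega$. Hence $\Omega$ is contained in
\[
\cK=\{\cB:\cB_\lambda\in\cC(G)\text{ for all }\lambda>0\}.
\]
This is a closed convex cone, invariant under dilations. By Lemmas \ref{L:types} and \ref{L:KR}, it contains some $\cA^{\gamma,\rho}$. By Proposition \ref{P:identify}, $G$ is an increasing affine image of $B_{\gamma,\rho}$. This proves the first assertion.

The cone $\cK$ is unchanged when $G$ is replaced by an increasing affine image. So Proposition \ref{P:WH} applies to every element of $\Omega$. If $\gamma>0$, then $\Omega$ consists of a single multiple of $\cA^{\gamma,\rho}$. By compactness, \eqref{E:attraction} holds, and the forcing has type $(\gamma,\rho)$.

If $\gamma=0$, then each element of $\Omega$ is a multiple of some $\cA^{0,\rho'}$. It remains to see that $\rho'$ is unique in the stated cases. If $\bar f_+=\bar f_-$, then $\rho'=1/2$ by symmetry. If $a_n\equiv0$, then Proposition \ref{P:attraction} and convergence of types show that $G$ is the CDF of a positive multiple of $W_{0,\rho'}$. So $\rho'=1-G(0)$. \qed

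\section{Forcings that Are Not Monotone}\label{S:nonmonotone}

Let $f$ be as in Theorem \ref{T:nonmonotone}, with $M=f(0)$. Fix a large $N$ and write $b=b_N$, so that $NV(b)\asymp b^3$. Constants in this section depend only on $f$ unless stated otherwise. Let $\mu_n$ and $F_n$ be the law and the CDF of $X^{(n)}$. Let $U_n$ be the distance between two independent copies of $X^{(n)}$, and let $R_n$ be the range of three. Define
\[
A_n(r)=\EE\big[f(U_n)(U_n\wedge r+M)\big],\qquad D_n=\EE f(R_n).
\]
For $0<t<M$, the set $I_t=\{u:f(u)>t\}$ is an interval with endpoints $0$ and $s_t\in[0,\infty]$. In this notation,
\[
f=\int_0^M\mathbf 1_{I_t}\,dt,\qquad 2V(r)=\int_0^M(s_t\wedge r)^2\,dt.
\]

\subsection{A Three-Point Estimate}
For $y_1\le y_2$ and $u=y_2-y_1$, consider the trapezoid
\[
\Lambda(z)=\big(f(u)-\operatorname{dist}(z,[y_1,y_2])\big)_+.
\]
Its second derivative is $\delta_{y_1-f(u)}+\delta_{y_2+f(u)}-\delta_{y_1}-\delta_{y_2}$. Let $\Pi_n=\frac12\EE\Lambda$, where $y_1,y_2$ are the ordered values of two independent copies of $X^{(n)}$. This is a nonnegative Lipschitz function that vanishes at infinity. For bounded $\varphi$ whose second derivative is a finite signed measure,
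\begin{equation}\label{E:pressure}
\int\varphi\,d(\mu_{n+1}-\mu_n)=\int\Pi_n\,\varphi'',\qquad\text{and}\qquad F_{n+1}-F_n=\Pi_n'\ \text{ a.e.}
\end{equation}

\begin{lemma}\label{L:three}
For every $r>0$,
\begin{equation}\label{E:three}
\frac13\sum_{n<N}D_n\le\EE[U_N\wedge r]+\frac2r\sum_{n<N}A_n(r).
\end{equation}
Moreover, $\sum_{n<N}D_n\le Cb$ and $\sum_{n<N}A_n(b)\le Cb^2$.
\end{lemma}

\begin{proof}
Let $\omega(x)=r(1-e^{-|x|/r})$. Then $0\le\omega(x)\le|x|\wedge r$ and $\omega''=2\delta_0-e_r$, where $e_r(x)=r^{-1}e^{-|x|/r}$. Apply \eqref{E:pressure} to $\varphi=\omega*(\mu_n+\mu_{n+1})$:
\[
\EE\omega(U_{n+1})-\EE\omega(U_n)=2\int\Pi_n\,d(\mu_n+\mu_{n+1})-\int\Pi_n\;e_r*(\mu_n+\mu_{n+1})\,dz.
\]
Of three points, one lies between the other two. So the first term is at least $2\int\Pi_n\,d\mu_n\ge D_n/3$. The function $e_r*(\mu_n+\mu_{n+1})$ is at most $2/r$ and has integral $4$. Also $\Lambda\le f(u)\mathbf 1_{[y_1-M,y_2+M]}$. So the last integral is at most $2A_n(r)/r$. Summing over $n$ gives \eqref{E:three}.

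If $0<s_t<\infty$, partition $\R$ into half-open intervals of length $s_t$, and let $p_i$ be their $\mu_n$-masses. Then
\begin{equation}\label{E:cells}
\PP\{U_n\in I_t\}\le3\sum_ip_i^2\le3\Big(\sum_ip_i^3\Big)^{1/2}\le3\,\PP\{R_n\in I_t\}^{1/2}.
\end{equation}
The inequality between the outer terms also holds for $s_t=0$, using the atoms of $\mu_n$, and for $s_t=\infty$. By Cauchy--Schwarz,
\[
A_n(b)\le\int_0^M(s_t\wedge b+M)\,\PP\{U_n\in I_t\}\,dt\le C\sqrt{V(b)D_n}.
\]
With $Z=\sum_{n<N}D_n$, this gives $\sum_{n<N}A_n(b)\le C\sqrt{NV(b)Z}\le C\sqrt{b^3Z}$. Now \eqref{E:three} with $r=b$ reads $Z\le3b+C\sqrt{bZ}$. Both remaining bounds follow.
\end{proof}

\subsection{Proof of Theorem \ref{T:nonmonotone}(i)}
Let $\theta\geq 0$ be smooth, vanish near $0$, and equal $1$ outside $(-1,1)$. By \eqref{E:pressure}, one step changes $\EE\theta(X^{(n)}/r)$ by at most $Cr^{-2}A_n(r)$. Since $A_n(\lambda b)\le\lambda A_n(b)$ for $\lambda\ge1$, Lemma \ref{L:three} gives
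\begin{equation}\label{E:tight}
\max_{n\le N}\PP\{|X^{(n)}|\ge\lambda b\}\le C/\lambda+o(1)\qquad\text{as }N\to\infty.
\end{equation}
This proves tightness.

By \eqref{E:tight}, for $n\le N$, half the mass of $\mu_n$ lies in at most $C(1+b/s_t)$ cells of length $s_t$. By H\"older's inequality,
\[
\PP\{R_n\in I_t\}\ge\sum_ip_i^3\ge c\,(s_t\wedge b)^2/b^2.
\]
Integrating over $t$ gives $\sum_{n<N}D_n\ge cNV(b)/b^2\ge cb$.

On the other hand, splitting according to whether $U_n\le\sqrt\lambda\,b$ gives
\[
A_n(\lambda b)\le\sqrt\lambda\,A_n(b)+\lambda b\,f(b)\,\PP\{U_n>\sqrt\lambda\,b\}.
\]
Here $Nf(b)\le2NV(b)/b^2\le Cb$. So Lemma \ref{L:three} and \eqref{E:tight} imply that $\sum_{n<N}A_n(\lambda b)\le C\sqrt\lambda\,b^2$ for fixed $\lambda$ and large $N$. Now \eqref{E:three} with $r=\lambda b$ yields
\[
\EE\big[(U_N/b)\wedge\lambda\big]\ge c-C/\sqrt\lambda.
\]
For a large fixed $\lambda$ the right side is positive. Hence no limit point is degenerate. \qed

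\subsection{Comparison with a Monotone Forcing}
Assume now that $V(\infty)=\infty$, and set
\[
\tilde f(u)=\frac1M\int_u^{u+M}f(s)\,ds.
\]
This function is nonincreasing and $1$-Lipschitz, so it is a monotone forcing. It satisfies $f(u+M)\le\tilde f(u)\le f(u)$. A tilde will mark the objects associated with it. Note that
\begin{equation}\label{E:layer}
f(u)-\tilde f(u)\le f(u)-f(u+M)\le\int_{\{s_t<\infty\}}\mathbf 1\{s_t-M\le u\le s_t\}\,dt.
\end{equation}
For any $L_0>0$, Cauchy--Schwarz gives
\[
\int_{\{s_t<\infty\}}(s_t\wedge r)\,dt\le L_0M+\big|\{t:L_0<s_t<\infty\}\big|^{1/2}\sqrt{2V(r)}.
\]
The measure of the set on the right tends to zero as $L_0\to\infty$. Since $V(r)\to\infty$, it follows that
\begin{equation}\label{E:small}
\int_{\{s_t<\infty\}}(s_t\wedge r+M)\,dt=o\big(\sqrt{V(r)}\big)\qquad\text{as }r\to\infty.
\end{equation}
In particular, \eqref{E:layer} and \eqref{E:small} show that $\tilde V\sim V$.

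\begin{prop}\label{P:transfer}
If $V(\infty)=\infty$, then $\|F_N-\tilde T^NF_0\|_{L^2}^2=o(b_N)$.
\end{prop}

\begin{proof}
Fix $\eps\in(0,1)$. Let $G_0$ be the CDF of $X^{(0)}$ plus an independent variable uniform on $[0,\eps b]$. Set $G_n=\tilde T^nG_0$. Then
\[
\|F_0-G_0\|_{L^2}^2\le\|F_0-G_0\|_{L^1}\le\eps b.
\]
By Proposition \ref{P:contraction}, every $G_n$ is Lipschitz with constant $1/(\eps b)$.

By \eqref{E:pressure}, $F_{n+1}-\tilde TF_n=E_n'$, where $E_n=\frac12\EE[\Lambda-\tilde\Lambda]$ and both trapezoids are built from two copies of $X^{(n)}$. Since $\tilde f\le f$,
\[
0\le\Lambda-\tilde\Lambda\le(f-\tilde f)(u)\,\mathbf 1_{[y_1-M,y_2+M]}.
\]
Thus $E_n$ is nonnegative and vanishes at infinity. Integration by parts gives
\begin{align*}
\|F_{n+1}-G_{n+1}\|_{L^2}^2-\|\tilde TF_n-G_{n+1}\|_{L^2}^2&=-\int E_n\,d\big(F_{n+1}+\tilde TF_n-2G_{n+1}\big)\\
&\le2\int E_n\,dG_{n+1}.
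\end{align*}
The terms involving the possibly singular measures $dF_{n+1}$ and $d\tilde TF_n$ have been discarded because of their sign. Using the $L^2$ contraction of $\tilde T$ and the Lipschitz bound on $G_{n+1}$,
\begin{equation}\label{E:L2step}
\|F_{n+1}-G_{n+1}\|_{L^2}^2\le\|F_n-G_n\|_{L^2}^2+\frac2{\eps b}\,\EE\big[(f-\tilde f)(U_n)(U_n\wedge b+M)\big].
\end{equation}

Choose $s_*>0$ with $f(s_*)>0$, and let $p_i$ be the $\mu_n$-masses of cells of length $s_*$. Then $D_n\ge f(s_*)\sum_ip_i^3$. If $U_n$ lies in a given interval of length $M$, then the indices of the two cells differ by one of a bounded number of values. So, as in \eqref{E:cells}, this event has probability at most $C\sum_ip_i^2\le C\sqrt{D_n}$. By \eqref{E:layer} and \eqref{E:small}, the expectation in \eqref{E:L2step} is at most $\sqrt{D_n}\cdot o(\sqrt{V(b)})$, uniformly in $n$. By Lemma \ref{L:three}, its sum over $n<N$ is
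\[
o\big(\sqrt{NV(b)\,b}\big)=o(b^2).
\]
Hence $\|F_N-G_N\|_{L^2}^2\le\eps b+o(b)$ for fixed $\eps$. Also $\|\tilde T^NF_0-G_N\|_{L^2}^2\le\eps b$ by contraction. Since $\eps$ is arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:nonmonotone}(ii)]
Let $\tilde X^{(n)}$ solve the RDE with forcing $\tilde f$ and the same initial law. The cube of the L\'evy distance between two CDF's is at most their squared $L^2$ distance. So by Proposition \ref{P:transfer}, the L\'evy distance between the laws of $X^{(n)}/b_n$ and $\tilde X^{(n)}/b_n$ tends to zero.

If $(X^{(n)}-a_n)/c_n$ has a nondegenerate limit, then $c_n\asymp b_n$ by part (i). So $(\tilde X^{(n)}-a_n)/c_n$ has the same limit. By Theorem \ref{T:main}(ii) and Lemma \ref{L:types}, $\tilde V$ is regularly varying, and hence so is $V$.

Conversely, suppose that $V$ is regularly varying. Its index lies in $[0,2]$ because $V$ is nondecreasing and $V(r)/r^2$ is nonincreasing. Since $\tilde V\sim V$, the two forcings have the same type and equivalent functions $L$. Theorem \ref{T:main}(i) applies to $\tilde X^{(n)}$, with $c_n\asymp b_n$, and its conclusion transfers to $X^{(n)}$.
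\end{proof}

\subsection{Counterexample}\label{S:counter}
Let $f(u)=(1-2u)_+$. Let $X^{(0)}$ equal $0$ with probability $q\in(0,1)$ and $1/2$ otherwise. Then $X^{(n)}$ stays in $\frac12\mathbb Z$, and $p_n(x)=\PP\{X^{(n)}=x\}$ satisfies
\[
p_{n+1}(x)-p_n(x)=\tfrac12p_n(x+1)^2+\tfrac12p_n(x-1)^2-p_n(x)^2.
\]
The two cosets of $\mathbb Z$ do not interact. On $\mathbb Z$, the probability $p_n/q$ evolves by the RDE whose forcing $f_+=f_-$ equals $(1-u)_+$ with probability $q$ and $0$ otherwise. That forcing is monotone and has $a=q$ in the notation of Section \ref{S:examples}. The same holds on the other coset, with $1-q$ in place of $q$.

By Theorem \ref{T:main}(i), $X^{(n)}/(36n)^{1/3}$ converges to the mixture of $q^{1/3}W_{2,1/2}$ and $(1-q)^{1/3}W_{2,1/2}$ with weights $q$ and $1-q$. This law depends on $q$. If $q\ne1/2$, its density has corners inside its support, so it is not an affine image of a Beta law.

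\appendix

\section{Viscosity Solutions}\label{A:viscosity}

Fix a generator $\cB$ and a CDF $F_{\mathrm{in}}\in\cD$. A \emph{viscosity solution} of \eqref{E:PDE} is a Lipschitz function $F$ on $\R\times[0,\infty)$ with the following properties.
\begin{itemize}
\item[(a)] $F(\cdot,0)=F_{\mathrm{in}}$, and $|\partial_tF|\le C\partial_xF$ almost everywhere for some $C>0$.
\item[(b)] Let $\phi\in\cD^\uparrow$, let $g$ be smooth, and let $t_1>0$. If $F(x,t)-\phi(x)-g(t)$ attains its maximum over a strip $\R\times(t_1-\delta,t_1+\delta)$ at $(x_1,t_1)$, then $g'(t_1)\le\phi'(x_1)\cB\phi(x_1)$. At a minimum, the reverse inequality holds.
\end{itemize}
By (a), $F(\cdot,t)$ is a CDF supported in an interval whose endpoints move at bounded speed. For a general CDF $F_{\mathrm{in}}$, the solution is defined as the weak limit of the solutions whose data lie in $\cD$ and converge to $F_{\mathrm{in}}$. Section \ref{S:general} shows that this limit exists for the generators in Theorem \ref{T:general}.

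\begin{prop}\label{P:unique}
For a CDF $F_{\mathrm{in}}\in\cD$, there is at most one viscosity solution.
\end{prop}

\begin{proof}
The proof follows Jensen's method; see the appendix of \cite{CIL}. Suppose that $F$ and $G$ are solutions and that $F>G$ somewhere. Let $F^\eps$ be the sup-convolution of $F$ in $(x,t)$, and $G_\eps$ the inf-convolution of $G$. They are Lipschitz, respectively semiconvex and semiconcave, and within $C\eps$ of $F$ and $G$. For $t>C\eps$, they inherit the inequality in (a) and the corresponding half of (b).

Let $z=(x_1,t_1)$, with $t_1>C\eps$, be a point where $F^\eps$ has a second-order Taylor expansion. Then \eqref{E:LK} defines $\cB F^\eps(z)$, and
\begin{equation}\label{E:pointwise}
\partial_tF^\eps(z)\le\partial_xF^\eps(z)\,\cB F^\eps(z).
\end{equation}
If $\partial_xF^\eps(z)=0$, this follows from (a). Otherwise, let $P$ be the second-order Taylor polynomial of $F^\eps(\cdot,t_1)$ at $x_1$, plus $\eta(x-x_1)^2$. On a small interval around $x_1$, $P$ is increasing and exceeds $F^\eps(\cdot,t_1)$ by at least $\frac\eta2(x-x_1)^2$. For small $\zeta>0$, consider the function equal to $\min\{P,F^\eps(\cdot,t_1)+\zeta\}$ on this interval and to $F^\eps(\cdot,t_1)+\zeta$ outside it. It is continuous and nondecreasing. Smoothing it slightly away from $x_1$ gives a function $\phi$ that is admissible in (b), with $g(t)=\partial_tF^\eps(z)(t-t_1)+C(t-t_1)^2$. Letting $\zeta\downarrow0$ and then $\eta\downarrow0$ proves \eqref{E:pointwise}. The reverse inequality holds for $G_\eps$.

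For suitable $t_0$ and small $\delta$ and $\eps$, the semiconvex function
\[
H=F^\eps-G_\eps-\frac\delta{t_0-t}
\]
attains a positive maximum over $\R\times[0,t_0)$ at a point $\hat z$ with time coordinate greater than $C\eps$. Apply Jensen's lemma and Alexandrov's theorem \cite[Appendix]{CIL}. They give points $z_k\to\hat z$ at which $F^\eps$ and $G_\eps$ are twice differentiable, and vectors $p_k\to0$, such that $z_k$ maximizes $H(z)-|z-\hat z|^4+p_k\cdot z$ over a fixed ball around $\hat z$.

Consequently $\nabla H(z_k)\to0$. The integrand in \eqref{E:LK} for $\cB H(z_k)$ is bounded above, and its upper limit is nonpositive at every $y$. By Fatou's lemma, $\limsup\cB H(z_k)\le0$. Semiconvexity and semiconcavity give $\cB F^\eps\ge-C_\eps$ and $\cB G_\eps\le C_\eps$, so $\cB G_\eps(z_k)$ is bounded. Subtracting the two versions of \eqref{E:pointwise} at $z_k$ gives
\[
\delta/t_0^2\le\partial_xF^\eps\,\cB H+\partial_xH\,\cB G_\eps+o(1)\le o(1),
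\]
a contradiction.
\end{proof}

\section{The Self-Similar Profile}\label{A:profile}

This appendix proves Proposition \ref{P:profile}. If $\gamma=0$, then $k=1$ and $-\cA^{0,\rho}B=\max\{\rho-1,\min\{x,\rho\}\}$, so the claim is immediate.

Let $\gamma>0$. Put $w(z)=z^\alpha(1-z)^\beta\mathbf 1_{(0,1)}(z)$ and $H(x)=\int_{-\infty}^xw$. For $0<\alpha,\beta<1$, it will be shown that $-\cA^{\gamma,\rho}H=\Gamma(\gamma)v$ as distributions on $\R$, where
\begin{equation}\label{E:v}
v(x)=\begin{cases}-\dfrac{\sin\pi\beta}{\pi}\displaystyle\int_0^1w(z)(z-x)^{-\gamma}\,dz,&x<0,\\[2mm] \gamma x-\beta,&0<x<1,\\[1mm] \dfrac{\sin\pi\alpha}{\pi}\displaystyle\int_0^1w(z)(x-z)^{-\gamma}\,dz,&x>1.\end{cases}
\end{equation}

Suppose first that $\gamma<1$. By \eqref{E:tails},
\[
-\cA^{\gamma,\rho}H(x)=\frac{\Gamma(\gamma)}\pi\Big[\sin\pi\alpha\int_{z<x}\frac{w(z)\,dz}{(x-z)^\gamma}-\sin\pi\beta\int_{z>x}\frac{w(z)\,dz}{(z-x)^\gamma}\Big].
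\]
This gives \eqref{E:v} outside $[0,1]$. For $0<x<1$, consider the function $z^\alpha(z-1)^\beta(z-x)^{-\gamma}$. Since $\alpha+\beta=\gamma$, it is holomorphic off $[0,1]$, and near infinity it equals $1+(\gamma x-\beta)/z+O(z^{-2})$. Its boundary values from above have phase $e^{-i\pi\alpha}$ on $(0,x)$ and $e^{i\pi\beta}$ on $(x,1)$. Collapsing a large circle onto $[0,1]$ shows that the bracket equals $\pi(\gamma x-\beta)$, as claimed.

Next, for $\varphi\in C_c^\infty(\R)$,
\begin{equation}\label{E:pairing}
-\langle\cA^{\gamma,\rho}H,\varphi\rangle=\frac1{2\pi}\int(i\xi)^{\alpha-1}(-i\xi)^\beta\,\hat w(\xi)\,\hat\varphi(-\xi)\,d\xi.
\end{equation}
The right side is holomorphic in $(\alpha,\beta)$ for $0<\operatorname{Re}\alpha,\operatorname{Re}\beta<1$. So is $\Gamma(\gamma)\langle v,\varphi\rangle$, because the two integrands in \eqref{E:v} are bounded by $z^{-\operatorname{Re}\beta}$ and $(1-z)^{-\operatorname{Re}\alpha}$. By analytic continuation, \eqref{E:v} holds for all $0<\alpha,\beta<1$.

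For $x<0$, the identity $\int_0^1z^{-\beta}(1-z)^\beta\,dz=\pi\beta/\sin\pi\beta$ gives $v(x)\ge-\beta\ge\gamma x-\beta$. Similarly, $v(x)\le\alpha\le\gamma x-\beta$ for $x>1$. Thus
\[
-\cA^{\gamma,\rho}H\ge\Gamma(\gamma)(\gamma x-\beta)\ \text{ on }(-\infty,1),\qquad-\cA^{\gamma,\rho}H\le\Gamma(\gamma)(\gamma x-\beta)\ \text{ on }(0,\infty).
\]
The expression \eqref{E:pairing} is continuous on $[0,1]^2\setminus\{(0,0)\}$, so these inequalities extend to that set. Finally,
\[
B(x)=\frac{\Gamma(2+\gamma)}{\Gamma(1+\alpha)\Gamma(1+\beta)}\,H(x+1-\rho),\qquad\gamma(x+1-\rho)-\beta=\gamma x.
\]
This gives Proposition \ref{P:profile} with $k=\Gamma(1+\gamma)\Gamma(2+\gamma)/(\Gamma(1+\alpha)\Gamma(1+\beta))=K/(1+\gamma)$. \qed

\end{document}
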